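# Adjacency-Preserving Treemaps from a Single Minimum Cut

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchin, Eppstein, Löffler, Nöllenburg and Silveira gave an $O(k^4\log k+n)$-time algorithm for turning $n$ rectangles, grouped into $k$ orthogonally convex regions, into a two-level treemap that keeps as many oriented adjacencies as possible. We give a simpler proof, which uses one integer per edge and one minimum cut. We also find that the theorem needs a hypothesis. The original argument assumes that adjacencies that can be kept individually in a global layout can be kept together. We characterize when this is true, prove the theorem for all such inputs, and show that the unrestricted problem is NP-hard.

## 1 Introduction

A spatial treemap shows a map as a rectangle divided into rectangular regions, each of which is divided into rectangular cells. A reader expects cells drawn next to each other to be neighbors on the ground, so a good treemap retains as many adjacencies as it can.

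Buchin et al. [1] studied how to obtain such a treemap from a layout whose cells are rectangles but whose regions are only orthogonally convex. Their main theorem (Theorem 3 in the arXiv version, the only version we refer to) states that an optimal treemap can be found in $O(k^4\log k+n)$ time.

Their proof uses the distributive lattice of rectangular layouts [6] and its Birkhoff representation by edge flips and vertex flips [2,3]. Flip counts determine orientations only in the absence of nontrivial separating 4-cycles. They therefore decompose the dual graph along these cycles, solve four closure problems per piece, and combine the answers by dynamic programming.

We instead record for each edge the total number of quarter turns it has made. The layouts are then the integer solutions of a system of difference constraints, whether or not there are separating 4-cycles.

Such potentials are a standard way to describe lattices of orientations [4], and they are closely related to Fusy's encoding by angles [6] and to the flipping numbers of [3]. The reduction from difference constraints to closures is due to Hochbaum and Naor [9]. The notion of eligibility below and the use of a maximum closure come from [1].

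**Results.** We do not prove the theorem of [1] as printed, because it is false unless P = NP. Its proof asserts that, in any global layout, all *eligible* adjacencies can be kept at once. This assertion can fail.

Theorem 1 shows that the assertion holds exactly when these adjacencies are *untangled*. Theorem 2 gives an optimal treemap, in the original time bound, for every input on which the assertion holds. This is the simplified proof, and it is complete at the end of Section 3. Section 4 shows separately that the problem is NP-hard without such a hypothesis.

## 2 Preliminaries

**Layouts and treemaps.** We write the directions up, right, down, left as $0,1,2,3$ modulo 4. A *layout* is a subdivision of a rectangle into rectangular *cells*, no four of which share a point.

The input is a layout of $n$ cells, grouped into $k$ *regions*. Each region is a simple polygon and is *convex*, meaning that it meets each axis-parallel line in at most one segment. We use three elementary facts:

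- The boundary of a convex region consists of four monotone staircases.
- Any two points of a convex region are joined inside it by a monotone staircase.
- A simple rectilinear polygon with no two consecutive reflex corners is convex.

An *adjacency* is a pair of touching cells together with the direction from one to the other. It is *internal* if the cells lie in one region, and *external* otherwise.

The *extended dual* $G$ has a vertex for each region, an outer vertex $v_d$ for each side $d$ of the bounding box, and an edge for each contact. A *triangulation* is a simple plane graph with outer cycle $v_0v_1v_2v_3$ and triangular inner faces. As in [1], we assume that $G$ is a triangulation without separating triangles.

A *treemap* is a layout of the same cells in which every region is a rectangle, the extended dual is $G$, and all internal adjacencies are preserved with their directions. It is *optimal* if it preserves the largest possible number of external adjacencies with their directions.

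**Regular labelings.** A *regular labeling* of a triangulation gives each inner edge $uv$ directions $\varphi(u,v)$ and $\varphi(v,u)=\varphi(u,v)+2$, subject to two conditions. First, $\varphi(u,v_d)=d$. Second, the labels leaving each inner vertex form four nonempty blocks $0,1,2,3$ in clockwise order.

Every layout induces a regular labeling of its extended dual. The *labeling of a treemap* is the one that its regions induce on $G$. We use two known facts.

- **(F1)** A triangulation without separating triangles has a regular labeling, and each of its regular labelings is induced by a layout. Both can be computed in linear time [10].
- **(F2)** A layout has no closed walk through adjacent cells that steps only right and up [6, Proposition 1]. By symmetry, the same holds for any two perpendicular directions.

An *angle* is a pair $(e,f)$ of inner edges in which $f$ immediately follows $e$ clockwise at a common endpoint. Its *turn*, 0 or 1, is the increase of the label seen from that endpoint. The turns at an inner vertex sum to 4.

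**Lemma 1.** *In a regularly labeled triangulation, the turns in a face bounded by three inner edges sum to 2, and there is no separating triangle.*

*Proof.* Each edge of the face is read once from each end. So the sum is congruent to $2+2+2$ modulo 4, and it lies between 0 and 3. Hence it is 2. The four faces with an outer edge also have sum 2 if we count $1/2$ at each of their outer vertices.

Suppose a triangle $C$ encloses $j\ge1$ vertices, and hence $2j+1$ faces. The turns inside $C$ at its own vertices then sum to $2(2j+1)-4j=2$. But each of the three enclosed faces along an edge of $C$ contributes at least 1, a contradiction. ∎

## 3 Preserving orientations

We first determine which adjacencies can be kept for a fixed labeling of $G$, and then optimize over all labelings.

### 3.1 A fixed global layout

A side of an input cell is *free* if no cell of the same region touches it along a segment. By convexity, the free sides of one direction in a region have disjoint projections, so they are linearly ordered. The *shadow* of a free side is the open half-strip swept by moving it outward.

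Fix a regular labeling $\varphi$ of $G$. An external adjacency from a cell of $R$ to a cell of $S$ is *eligible* if its direction is $\varphi(R,S)$ and both sides involved are free. We say that it *uses* these two sides.

A set $K$ of eligible adjacencies is *untangled* if the following hold in every region $R$.

- **(U1)** No two used sides have overlapping shadows.
- **(U2)** If two distinct sides of direction $d$ are used for distinct neighbors, then $\varphi$ places these neighbors along side $d$ of $R$ in the same order as the two sides.

For an example, let a cell $a$ stand on the left part of a cell $c$, and let a cell $b$ lie to the right of $c$, with the same height as $c$. The right side of $a$ and the top side of $b$ are free, but their shadows overlap. Lemmas 4 and 5 of [1] dismiss such conflicts using the cyclic order of the neighbors. That order does not exclude them, since the neighbors that $\varphi$ puts below and to the left of the region may lie in the notch between $a$ and $b$.

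**Lemma 2.** *The external adjacencies preserved by a treemap are eligible and untangled for its labeling.*

*Proof.* A preserved external adjacency lies on the boundary of both region rectangles. Since internal adjacencies are preserved, it is eligible.

Suppose (U1) fails, say for the right side of $a$ and the top side of $b$. Then $a$ lies above and to the left of $b$ in the input. A monotone staircase gives a walk from $a$ to $b$ with right and down steps, and this walk persists in the treemap. There we can return from $b$ to $a$ along the top and right sides of the region. This contradicts (F2).

For (U2), let $a$ and $b$ have used top sides, with $a$ to the left of $b$ in the input. There is a walk from $a$ to $b$ that steps only right and up, or only right and down. By (F2), $b$ cannot lie to the left of $a$ along the top of the region in the treemap. So the cells keep their order, and their neighbors have that order too. ∎

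**Lemma 3.** *Given an untangled set $K$ of eligible adjacencies, a treemap with labeling $\varphi$ that preserves $K$ can be built in $O(n)$ time.*

*Proof.* We construct a regularly labeled triangulation on the cells and apply (F1).

*Straightening a region.* Take the labeled dual graph of the cells of a region $R$. For each free side, attach a dangling half-edge, called a *port*, labeled by the direction of that side. Every cell now has four nonempty blocks.

Choose one extreme port in each direction. These cut the outer boundary of the graph into four walks, one per staircase. We treat the walk from the topmost port to the rightmost port; the others are rotations of it. Its staircase moves only right and down, which gives the following property.

> (∗) Every step goes right or down. Each right step ends at a cell with an up port, and each down step starts at a cell with a right port. There are no other ports between the two chosen ones.

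Suppose a down step $a\to c$ is followed by a right step $c\to b$. The right side of $a$ precedes the top side of $b$ on the staircase, so their shadows overlap. By (U1), one of them is unused.

If the right port of $a$ is unused, lead it around $c$ to $b$, making an edge $a\to b$ labeled right. Otherwise lead the up port of $b$ around $c$ to $a$, making an edge $a\to b$ labeled down. At its newly attached end, the edge lies beside one with the same label, so all blocks survive. The edge closes the triangle $acb$, replaces two steps by one, and maintains (∗).

No multiple edge arises. Indeed, every edge, old or new, points to a cell that lies in the input beyond its tail in the direction of its label. An earlier edge $a\to b$ would thus be labeled right or down, and the two ports exclude this.

Repeat until all right steps precede all down steps. With a stack, this takes linear time. After all four walks are treated, the boundary consists of four paths, the *sides* of $R$. Side $d$ lists the cells that have a port labeled $d$, in their input order. Consecutive sides share an end cell, and every used port remains.

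*Joining the regions.* Let $c_1,\dots,c_p$ be side $d$ of $R$, and let $S_1,\dots,S_q$ be the neighbors with label $d$, both in clockwise order. By (U2) there are indices
$$1=i_0\le i_1\le\dots\le i_q=p$$
such that all cells used for $S_j$ lie in the *window* $c_{i_{j-1}},\dots,c_{i_j}$. We regard each outer vertex as a region with one cell.

For each inner edge $RS$ of $G$, two windows face each other. The adjacencies of $K$ between them do not cross, because both windows are ordered as in the input. Extend these adjacencies to a triangulated strip between the windows, whose first and last edges join their ends. Label all edges across the strip by $\varphi(R,S)$, and delete the ports. Each port has been replaced by at least one edge with its label.

Consecutive windows around a region share a cell, so every inner face of $G$ leaves one triangular face between the strips. We have obtained a regularly labeled triangulation. By Lemma 1 and (F1), a layout inducing it can be computed in $O(n)$ time. The edges leaving a region form four blocks, so its boundary consists of four straight pieces and it is a rectangle. ∎

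Together, the two lemmas characterize what can be preserved.

**Theorem 1.** *A set of external adjacencies is preserved by some treemap with labeling $\varphi$ if and only if it is eligible and untangled. Such a treemap can be found in $O(n)$ time.*

### 3.2 Choosing the global layout

Fix one regular labeling $\varphi_0$ of $G$, and let $t(e,f)$ denote its turns. Call an integer vector $x$, indexed by the $m=3k+1$ inner edges, *feasible* if it is zero on the edges incident to outer vertices and
$$0\le t(e,f)+x_f-x_e\le1\qquad\text{for every angle }(e,f).\tag{1}$$
Write $\varphi_0+x$ for the labeling obtained by adding $x_e$, modulo 4, to both labels of each edge $e$.

**Lemma 4.** *The regular labelings of $G$ are exactly the labelings $\varphi_0+x$ with $x$ feasible. Every feasible vector satisfies $|x_e|\le m$.*

*Proof.* Let $x$ be feasible. Around an inner vertex, the middle expressions in (1) are 0 or 1, and their sum telescopes to 4. Hence $\varphi_0+x$ is regular.

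Conversely, let $\varphi$ be regular, with turns $t'$. Consider the connected plane graph whose nodes are the inner edges of $G$ and whose arcs are the angles. Its bounded faces are directed cycles, one around each inner vertex of $G$ and one in each face of $G$ bounded by inner edges. Both $t$ and $t'$ sum to 4 on the first kind, and to 2 on the second by Lemma 1.

Thus $t'-t$ has signed sum zero around every cycle. It follows that $t'(e,f)-t(e,f)=x_f-x_e$ for some integer vector $x$, which therefore satisfies (1).

The outer cycle of this graph consists of the edges incident to outer vertices. Their labels are prescribed, so $x$ is constant there, and we normalize it to zero. Now $\varphi$ and $\varphi_0+x$ agree on these edges and have the same turns, so they are equal.

Finally, (1) lets a feasible vector change by at most 1 along an arc, which gives the bound. ∎

**Lemma 5.** *Given a weight for each inner edge and each of its possible labels, a regular labeling of maximum weight can be found in $O(k^4\log k)$ time.*

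*Proof.* Let $w_e(i)$ be the weight of $e$ when $x_e=i$. For $-m<i\le m$, create a node $(e,i)$, standing for the statement $x_e\ge i$, with weight $w_e(i)-w_e(i-1)$.

Each inequality in (1) has the form $x_f\ge x_e-c$ with $c\in\{0,1\}$. Represent it by the arcs $(e,i)\to(f,i-c)$, and add the arcs $(e,i)\to(e,i-1)$. Omit arcs whose head does not exist. For each edge $e$ at an outer vertex, require $(e,0)$ and forbid $(e,1)$.

The node sets that meet these requirements and are closed under following arcs correspond exactly to the feasible vectors. By telescoping, the weight of such a set is $\sum_e w_e(x_e)$ minus a constant.

A closed set of maximum weight is found by one minimum cut [12], with infinite capacities enforcing the requirements. The network has $N=O(k^2)$ nodes and $A=O(k^2)$ arcs, so the cut takes $O(NA\log N)=O(k^4\log k)$ time [8]. ∎

**Theorem 2.** *Consider an input with $n$ cells and $k$ convex regions whose extended dual has no separating triangles. In $O(k^4\log k+n)$ time we can find a regular labeling $\varphi$ with the maximum number of eligible adjacencies. If these adjacencies are untangled, we obtain an optimal treemap within the same bound. In particular, this holds for every input in which each global layout can keep all its eligible adjacencies.*

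*Proof.* For each edge $RS$ and direction $d$, count the adjacencies from $R$ to $S$ that have direction $d$ and involve two free sides. One pass over the input computes all these counts in $O(n)$ time. With them as weights, Lemma 5 finds $\varphi$.

By Lemma 2, no treemap preserves more external adjacencies than are eligible for $\varphi$. If these are untangled, Lemma 3 preserves them all. The last sentence of the theorem follows from Theorem 1. ∎

## 4 Tangled inputs

We now show that the hypothesis in Theorem 2 cannot be dropped. We reduce from maximum independent set in a planar graph $H$, which is NP-hard [7]. We first build a rectangular layout $\Lambda$ of regions, and then bend it to obtain the input.

**Gadgets.** Draw $H$ with straight edges on a polynomial-size grid [5], and apply a linear map that gives all edges positive slope. Replace each vertex by a short horizontal segment. Replace each edge by a fine staircase that rises to the right, starts and ends vertically, and contains a horizontal segment. Staircases reach the left half of a vertex segment from below and leave its right half upward.

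Replace every segment by a *hinge*. This is a pair of thin rectangles side by side, the *inlet* on the left and the *outlet* on the right, with the outlet shifted slightly upward. Their contact is the *middle*. Where two segments meet, the inlet of the upper hinge stands on the outlet of the lower one. This contact is a *joint*. Hinges have no other contacts.

On each staircase, make the hinge of one horizontal segment a *switch*. Choose local coordinates in which its inlet $X$ has lower right corner $(0,0)$ and its outlet $Y$ has lower left corner $(0,1)$. Add three small rectangles
$$D=[0,1]\times[0,1],\qquad F=[1,2]\times[-2,1],\qquad F'=[-1,1]\times[-1,0].$$
Then $X,Y,F,F'$ form a windmill around $D$. Adding 1 to the labels of the four edges at $D$ preserves regularity. We call this *throwing* the switch; it puts $Y$ to the right of $D$.

*Mark* the midpoint of every joint and the midpoint of the middle of every hinge that is not a switch. In a switch, mark the midpoints $r$ of the contact $XD$ and $r'$ of the contact $DY$.

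Form a graph $H^*$ on the marks. On each inlet or outlet, join every joint mark to the unique other mark. In each switch, also join $r$ to $r'$. A staircase with $s$ segments contributes a path with $2s+2$ inner vertices. Subdividing an edge twice raises the independence number $\alpha$ by one, so $\alpha(H^*)-\alpha(H)$ is known.

**The twist.** We define an integer function $\tau$ on the gadget boundaries. It jumps by $\pm1$ at isolated points, away from all corners. Walk clockwise around an inlet or outlet, starting just before its first joint. If it has no joint, start on the bottom of the inlet or the top of the outlet.

1. On the rest of this side, $\tau=-1$, except that $\tau=0$ near each joint mark.
2. On each of the next two sides, $\tau$ falls by one before any contact is met.
3. It then stays at $-3$ along all contacts other than joints, except that $\tau=-4$ near a marked middle or near $r$.
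4. After these contacts, it rises twice before the walk returns to its start.

On $D$, $F$ and $F'$, set $\tau=-3$ except near $r$. These rules agree on every shared contact. Enclose the gadgets in a box, and set $\tau=0$ on its boundary.

To fill the box, smooth the jumps to get a Lipschitz function that rounds to $\tau$, and extend it to the box with the same Lipschitz constant [11]. Cut the empty space into rectangles so small that this function varies by less than 1 on each, with no four rectangles sharing a point. All features have polynomial resolution, so polynomially many rectangles suffice. This completes $\Lambda$.

Define $\tau$ at the new junctions by rounding, and let it jump at most once on each new contact. On the boundary of a filler rectangle, $\tau$ takes at most two values.

**The input.** Keep the angles at all junctions of $\Lambda$, and replace each jump of $\tau$ by a right-angle bend. For a rectangle traversed clockwise, a rise becomes a convex corner and a fall becomes a reflex corner. The jumps around a rectangle cancel, so each inner face has four more convex than reflex corners, and the box is unchanged.

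By Tamassia's theorem [13], every assignment of angles and bends with these face sums, and with total angle $360^\circ$ at each junction, has a planar orthogonal drawing computable in polynomial time. The faces of this drawing are our regions. Their extended dual is that of $\Lambda$, and a piece of boundary that faced direction $d$ in $\Lambda$ now faces $d+\tau$.

Between any two falls on a rectangle there is a rise or an original corner. For gadgets this follows from the rules above, and for fillers it holds because $\tau$ takes at most two values. Hence all regions are convex.

At each mark, place two tiny cells facing each other across the boundary, the side of one lying within the side of the other. Divide the remainder of each region into cells, with no four sharing a point. Let $M$ exceed the resulting number of external adjacencies.

Now slice the smaller cell at each mark into $M$ cells that all touch the larger one. Every mark then carries a *bundle* of $M$ adjacencies between free sides. There are fewer than $M$ other external adjacencies.

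**Lemma 6.** *Some treemap preserves at least $jM$ external adjacencies if and only if $\alpha(H^*)\ge j$.*

*Proof.* Consider the clockwise boundary of an inlet, from its first joint mark to its other mark. On the four successive sides, $d+\tau$ takes values in
$$2+\{-1,0\},\qquad 3+\{-1,-2\},\qquad 4+\{-2,-3\},\qquad 5+\{-3,-4\}.$$
These values are all 1 or 2, so this part of the boundary is a monotone staircase. The joint marks face down, and the later mark faces right. Their shadows therefore overlap.

The same holds for an outlet, rotated by $180^\circ$. For the outlet of a switch, the walk ends on the third side, at $r'$, where $d+\tau=2-3$ points left. By Lemma 2, no treemap preserves adjacencies from both a joint bundle and the other bundle of the same inlet or outlet.

In a switch, the bundle at $r$ requires $X$ to be the left neighbor of $D$, and the bundle at $r'$ requires $Y$ to be its right neighbor. These requirements are incompatible, because $X$ must touch $Y$.

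Thus the marks whose bundles contain a preserved adjacency are independent in $H^*$. If $jM$ adjacencies are preserved, there are at least $j$ such marks.

Conversely, take an independent set of marks. Start with the labeling of $\Lambda$, and throw each switch whose mark $r'$ was chosen. All chosen bundles are now eligible, since $\tau\equiv1\pmod4$ at the marks $r'$ and $\tau\equiv0$ at all other marks.

Each region meets at most one chosen bundle, or else only joint bundles. The joint bundles of a region have a common direction and occur in the same order as in $\Lambda$. So (U1) and (U2) hold, and Lemma 3 preserves all chosen bundles. ∎

In the labeling of $\Lambda$, both the joint bundles and the middle bundles are eligible. The construction is therefore also an unconditional counterexample to the assertion in [1] that all eligible adjacencies can be kept. Since it has polynomial size, Lemma 6 gives our final result.

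**Theorem 3.** *Finding an optimal treemap is NP-hard, even when all regions are convex and the extended dual has no separating triangles.*
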